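\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,shuffle,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\Sy}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sha}{\shuffle}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfq}{\mathbf q}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\indT}[2]{\Big(\genfrac{}{}{0pt}{}{#1}{#2}\Big|T\Big)}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Double shuffle relations for FCVs and SCVs]{A short proof of the double shuffle relations for finite and symmetrized colored multiple zeta values}
\author{Claude}
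\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singer and Zhao proved that finite and symmetrized colored multiple zeta values obey the same stuffle and linear shuffle relations. We give an elementary proof that treats the two families together. Both shuffle relations come from one identity of rational functions, summed over a set of integer tuples that is stable under permutations. The proof uses no associator, Hopf algebra, iterated integral or regularization theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a level $N\ge1$ and write $\Gamma_N$ for the group of $N$th roots of unity. An \emph{index} consists of $\bfs=(s_1,\dots,s_d)\in\N^d$ and $\bfeta=(\eta_1,\dots,\eta_d)\in(\Gamma_N)^d$, where $d\ge0$ is its depth. Its harmonic sums are
\begin{equation}\label{equ:H}
H_n\binom{\bfs}{\bfeta}:=\sum_{n\ge k_1>\dots>k_d>0}\ \prod_{i=1}^d\frac{\eta_i^{k_i}}{k_i^{s_i}}\qquad(n\ge0),
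\end{equation}
equal to $1$ if $d=0$. Unless $(s_1,\eta_1)=(1,1)$, they converge as $n\to\infty$ to a \emph{colored multiple zeta value} (CMZV). There are two standard extensions of CMZVs to all indices, $\zeta_\ast$ and $\zeta_\sha$, with values in $\CC[T]$. For $\bullet\in\{\ast,\sha\}$, Singer and Zhao \cite{SZ} define the \emph{symmetrized colored multiple zeta values} (SCVs) as
\begin{equation}\label{equ:SCV}
\zeta_\bullet^\Sy\binom{\bfs}{\bfeta}:=\sum_{j=0}^d(-1)^{s_1+\dots+s_j}\,\bar\eta_1\cdots\bar\eta_j\,
\zeta_\bullet\indT{s_j,\dots,s_1}{\bar\eta_j,\dots,\bar\eta_1}
\zeta_\bullet\indT{s_{j+1},\dots,s_d}{\eta_{j+1},\dots,\eta_d}.
\end{equation}
Their \emph{finite colored multiple zeta values} (FCVs) are
\[
\zeta_{\calA(N)}\binom{\bfs}{\bfeta}:=\bigg(H_{p-1}\binom{\bfs}{\bfeta}\bigg)_p\in
\calA(N):=\prod_p\F_p[\xi_N]\Big/\bigoplus_p\F_p[\xi_N].
\]
Here $p$ runs over the primes congruent to $-1$ modulo $N$. The $p$th component is computed in $\F_p[\xi_N]:=\F_p[X]/(X^N-1)$, with a fixed generator $\xi_N$ of $\Gamma_N$ read as $X$.

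We reprove the main result of \cite{SZ}, which is stated there as Theorems 3.2, 3.3, 4.7 and 4.11, together with its complements, Proposition 4.3 and Theorem 4.6. The notation for words is recalled in Section~\ref{sec:alg}.

\begin{thm}[Singer--Zhao]\label{thm:main}
Let $N\ge1$.
\begin{itemize}
\item[\upshape(i)] The SCVs do not depend on $T$, and $\zeta_\ast^\Sy\binom{\bfs}{\bfeta}\equiv\zeta_\sha^\Sy\binom{\bfs}{\bfeta}$ modulo $\zeta(2)$ in the $\Q(\Gamma_N)$-algebra generated by the CMZVs.
\item[\upshape(ii)] Both $Z=\zeta_{\calA(N),\ast}$ and $Z=\zeta_\ast^\Sy$ satisfy the stuffle relations
\[Z(u\ast v)=Z(u)Z(v)\qquad(u,v\in\fA_N^1).\]
\item[\upshape(iii)] Both $Z=\zeta_{\calA(N),\sha}$ and $Z=\zeta_\sha^\Sy$ satisfy the linear shuffle relations
\[Z(u\sha v)=Z(\tau(u)v)\qquad(u\in\fA_1^1,\ v\in\fA_N^1).\]
\end{itemize}
\end{thm}

The substantial part is (iii). In \cite{SZ} it is proved for FCVs by extracting a Taylor coefficient of an iterated integral. For SCVs it is proved by building primitive elements of a Hopf algebra from twists of the cyclotomic Drinfeld associator. The proof of the congruence in (i) quotes Racinet's regularization theorem \cite{Rac}. More general colored values are treated by Jarossay \cite{Jar2} and Tasaka \cite{Tas}.

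At level one the theorem goes back to Kaneko and Zagier \cite{KZ} and to Jarossay \cite{Jar1}. Hirose \cite{Hir} obtained the symmetric relations from iterated integrals along a loop. A recent account by Bachmann and Risan \cite{BR} rests on the regularization theorem and on an operator identity quoted from \cite{KZ}. The work closest to ours is that of Ono \cite{Ono} on finite values and of Ono, Seki and Yamamoto \cite{OSY} on symmetric values, which Kawamura \cite{Kaw} extended to polylogarithms. There one attaches sums to $2$-colored rooted trees, changes the root, and proves a theorem that converts tree sums back into ordinary ones.

From \cite{Ono,OSY} we take the change of root, and the description of symmetric values by integer tuples with sum zero and one negative entry. The simplification is to put an integer label on every letter of a word and to use only that the range of summation is stable under permuting the labelled letters. The two sides of (iii) then agree term by term, so the trees and the conversion theorem are not needed, and one short argument (Proposition~\ref{prop:key}) covers both families at all levels. For $u=v=x_1$ it reads
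\[
\frac1{(m+n)n}+\frac1{(m+n)m}=\frac1{mn}=-\frac1{(m_0+n)n}\qquad\text{if } m_0+m+n=0.
\]

The remaining ideas are known. The ordering of the nonzero integers that gives (ii) is Kontsevich's; see \cite{Kan,OSY}. The comparison of partial sums with Abel means in Section~\ref{sec:reg} follows Boutet de Monvel \cite{BdM} and Ihara, Kaneko and Zagier \cite{IKZ}, in the generating series form of Hoang Ngoc Minh \cite{Minh}. The sine factor in Theorem~\ref{thm:limits} appears at level one in \cite{Hir,OSY}. We prove what we need of all this, quoting nothing beyond the binomial series and Euler's product for the sine.

\section{Algebraic framework}\label{sec:alg}

\subsection{Words}
Take letters $x_a$ for $a\in\Gamma_N\cup\{0\}$, and put $y_{s,\eta}:=x_0^{s-1}x_\eta$ and $y:=y_{1,1}=x_1$. Let $Y_N^\ast$ be the set of words in the $y_{s,\eta}$ and let $\fA_N^1$ be its $\Q$-span. (The relations are bilinear, so the choice of scalars is immaterial.) We identify the index $\binom{\bfs}{\bfeta}$ with the word $y_{s_1,\eta_1}\cdots y_{s_d,\eta_d}$, and call it \emph{admissible} if it does not begin with $y$. The stuffle and shuffle products have the empty word as unit and satisfy
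\begin{align*}
y_{s,\eta}u\ast y_{t,\theta}v&=y_{s,\eta}(u\ast y_{t,\theta}v)+y_{t,\theta}(y_{s,\eta}u\ast v)+y_{s+t,\eta\theta}(u\ast v),\\
x_au\sha x_bv&=x_a(u\sha x_bv)+x_b(x_au\sha v).
\end{align*}
Define linear maps $\bfq$ on $\fA_N^1$ and $\tau$ on $\fA_1^1$ by
\begin{align*}
\bfq(y_{s_1,\eta_1}\cdots y_{s_d,\eta_d})&:=y_{s_1,\eta_1}y_{s_2,\eta_2/\eta_1}\cdots y_{s_d,\eta_d/\eta_{d-1}},\\
\tau(y_{s_1,1}\cdots y_{s_d,1})&:=(-1)^{s_1+\dots+s_d}\,y_{s_d,1}\cdots y_{s_1,1}.
\end{align*}
As in \cite{SZ}, the linear maps $\zeta_{\calA(N),\ast}$, $\zeta_\ast^\Sy$, $\zeta_\ast$ send a word $w$ to the corresponding value at the index $w$. The maps $\zeta_{\calA(N),\sha}$, $\zeta_\sha^\Sy$, $\zeta_\sha$ send it to the value at the index $\bfq(w)$.

By definition \cite{AK,Rac}, $\zeta_\bullet$ is the homomorphism $(\fA_N^1,\bullet)\to\CC[T]$ that gives the CMZVs at admissible indices and sends $y$ to $T$. Its existence will be reproved in Proposition~\ref{prop:reg}. It is unique because $y$ and the admissible words generate the algebra. Indeed, for admissible $w$, the product $y\bullet y^{k-1}w$ is $k\,y^kw$ plus words with fewer than $k$ initial letters $y$.

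\subsection{Ordered sums}
The stuffle relations come from the following familiar fact.

\begin{lem}\label{lem:stuffle}
Let $(I,\succ)$ be a finite totally ordered set. For $k\in I$, let $f_k$ map $\N\times\Gamma_N$ to a fixed commutative ring, with $f_k(s,\eta)f_k(t,\theta)=f_k(s+t,\eta\theta)$. Then
\[
y_{s_1,\eta_1}\cdots y_{s_d,\eta_d}\longmapsto\sum_{k_1\succ\dots\succ k_d}\ \prod_{i=1}^df_{k_i}(s_i,\eta_i)
\]
is multiplicative for $\ast$.
\end{lem}

\begin{proof}
Split a product of two such sums according to whether the first leading variable is above, below or equal to the second. Apply induction on the total depth to the part of $I$ below the larger one. This gives the three terms in the recursion for $\ast$.
\end{proof}

\subsection{Labelled sums}
For a sequence $\bfm=(m_1,\dots,m_r)$ in a commutative ring, put $\Sigma\bfm:=m_1+\dots+m_r$ and
\[
K(\bfm):=\prod_{i=1}^r\frac1{m_i+\dots+m_r}.
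\]
Write $K(\bfm\sha\bfn)$ for the sum of $K$ over all shuffles of two sequences. We use the classical identity (see \cite[\S2.2]{OSY})
\begin{equation}\label{equ:K}
K(\bfm\sha\bfn)=K(\bfm)K(\bfn),
\end{equation}
valid when all denominators are units. It is trivial if $\bfm$ or $\bfn$ is empty. Otherwise sort the shuffles by their first entry. Deleting the first entry of $\bfm$ multiplies $K(\bfm)$ by $\Sigma\bfm$, so by induction
\[
K(\bfm\sha\bfn)=\frac{\Sigma\bfm\cdot K(\bfm)K(\bfn)+\Sigma\bfn\cdot K(\bfm)K(\bfn)}{\Sigma\bfm+\Sigma\bfn}=K(\bfm)K(\bfn).
\]

A \emph{labelling} of a word $x_{a_1}\cdots x_{a_r}$ is a sequence of integers $\bfm=(m_1,\dots,m_r)$ with $m_i=0$ exactly when $a_i=0$. To a labelled word we attach $\chi:=\prod_{a_i\ne0}a_i^{m_i}$.

Labels are the differences of the usual summation variables. Namely, let $w=y_{s_1,\theta_1}\cdots y_{s_d,\theta_d}$ and $\bfq(w)=\binom{\bfs}{\bfeta}$, so that $\theta_i=\eta_1\cdots\eta_i$. Write the label of $x_{\theta_i}$ as $k_i-k_{i+1}$, with $k_{d+1}=0$. Then
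\begin{equation}\label{equ:dict}
\chi\,K(\bfm)=\prod_{i=1}^d\frac{\eta_i^{k_i}}{k_i^{s_i}}.
\end{equation}
When we prefix a letter $x_1$ to $w$, we put $\theta_0:=1$ and write its label as $m_0=k_0-k_1$. This does not change $\chi$, and $k_0$ is the sum of all labels.

Let $\mu$ be a function from labelled words to a commutative ring $R$, nonzero on only finitely many labellings of each word. Call $\mu$ \emph{balanced} if
\begin{itemize}
\item[(B1)] $\mu$ is unchanged when the letters are permuted together with their labels;
\item[(B2)] whenever $\mu\ne0$, the labels add up to $0$ in $R$, and each nonempty proper subfamily of the nonzero labels adds up to a unit of $R$.
\end{itemize}
For $w\in Y_N^\ast$ we then set
\[
Z_\mu(w):=\sum\mu\cdot K(\bfm),
\]
summed over the labellings $(m_0,\bfm)$ of $x_1w$ with $\mu\ne0$, and we extend $Z_\mu$ additively. Each denominator is a unit by (B2), since it includes the last label and omits $m_0$, and both of these are nonzero.

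\begin{prop}\label{prop:key}
If $\mu$ is balanced, then $Z_\mu(u\sha v)=Z_\mu(\tau(u)v)$ for all $u\in Y_1^\ast$ and $v\in Y_N^\ast$.
\end{prop}

\begin{proof}
We may assume that $u$ has $r\ge1$ letters $x_a$. The word $x_1u$ read backwards is $(-1)^rx_1\tau(u)$. Hence $(-1)^rx_1\tau(u)v$ is a rearrangement of $x_1uv$, as is each term of $x_1(u\sha v)$. Label $x_1uv$ by $(m_0,\bfm,\bfn)$, where $\bfm=(m_1,\dots,m_r)$, and let the labels move with the letters. By (B1),
\begin{align*}
Z_\mu(u\sha v)&=\sum\mu\cdot K(\bfm\sha\bfn),\\
Z_\mu(\tau(u)v)&=\sum\mu\cdot(-1)^rK(m_{r-1},\dots,m_0,\bfn),
\end{align*}
where both sums run over the labellings of $x_1uv$ with $\mu\ne0$. By (B2), we have in $R$
\[
m_{i-1}+\dots+m_0+\Sigma\bfn=-(m_i+\dots+m_r)\qquad(1\le i\le r).
\]
So the second summand is $\mu\cdot K(\bfm)K(\bfn)$. By \eqref{equ:K}, so is the first.
\end{proof}

\section{Finite colored multiple zeta values}

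\begin{thm}\label{thm:FCV}
Parts {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{thm:main} hold for FCVs.
\end{thm}

\begin{proof}
Fix $p$ and work in $R=\F_p[\xi_N]$. For (ii), apply Lemma~\ref{lem:stuffle} to $I=\{1,\dots,p-1\}$ with its usual order and $f_k(s,\eta)=\eta^k/k^s$.

For (iii), put $\mu:=\chi$ if the labels are nonnegative with sum $p$, and $\mu:=0$ otherwise. This function is balanced, because the proper subsums in (B2) lie strictly between $0$ and $p$. The labellings of $x_1w$ with $\mu\neq0$ are given by $p=k_0>k_1>\dots>k_d>0$. Thus $Z_\mu(w)=H_{p-1}(\bfq(w))$ by \eqref{equ:dict}, and Proposition~\ref{prop:key} applies.
\end{proof}

\section{Symmetrized colored multiple zeta values}

The same argument will apply to SCVs once they are written as limits. The estimate that does this also proves Theorem~\ref{thm:main}(i).

\subsection{Regularization}\label{sec:reg}
We use formal series $F=\sum_{w\in Y_N^\ast}F[w]\,w$, multiplied by concatenation. Limits and $O$-terms are taken coefficientwise. For $n\ge0$ and $0<z<1$, put $h_n:=\sum_{k=1}^n1/k$ and
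\[
H_n:=\sum_wH_n(w)\,w,\qquad L(z):=(1-z)\sum_{n\ge0}H_nz^n,\qquad P_n:=\prod_{k=1}^n\Big(1+\frac yk\Big).
\]
The map $w\mapsto H_n[w]$ is multiplicative for $\ast$ by Lemma~\ref{lem:stuffle}. The coefficient $L(z)[w]$ is the sum \eqref{equ:H} with a factor $z^{k_1}$ in place of the bound $k_1\le n$. By \eqref{equ:dict}, therefore, $L(z)[\bfq(w)]=\sum\chi K(\bfm)z^{\Sigma\bfm}$, summed over the nonnegative labellings of $w$. So $w\mapsto L(z)[\bfq(w)]$ is multiplicative for $\sha$ by \eqref{equ:K}.

\begin{lem}\label{lem:Psi}
There is a series $\Psi$ with complex coefficients such that $H_n=P_n\Psi+O(n^{-1/2})$.
\end{lem}

\begin{proof}
We choose $\Psi[w]$ by induction on the depth, starting with the constant term $1$. Let $w=y_{s,\eta}w'$ have depth $d$. Then
\[
H_n[w]=\sum_{k=1}^n\eta^kb_k,\qquad b_k:=H_{k-1}[w']/k^s.
\]
Note that $|H_k[w']|\le h_k^d$ and $|H_k[w']-H_{k-1}[w']|\le h_k^d/k$ for $k\ge1$.

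Suppose that $w$ is admissible, so that $(P_n\Psi)[w]=\Psi[w]$. If $s\ge2$, then $b_k=O(k^{-3/2})$. If $s=1$, then $\eta\ne1$, and we sum by parts using $b_k=O(k^{-1/2})$ and $b_k-b_{k+1}=O(k^{-3/2})$. In both cases $\sum\eta^kb_k$ converges with tail $O(n^{-1/2})$, and we let $\Psi[w]$ be its sum.

Suppose that $w=yw'$. Both $F_n=H_n$ and $F_n=P_n\Psi$ satisfy $F_n[w]-F_{n-1}[w]=F_{n-1}[w']/n$. By induction, $(H_n-P_n\Psi)[w]$ has increments $O(n^{-3/2})$, so it is a constant plus $O(n^{-1/2})$. It contains $\Psi[w]$ with coefficient $-1$, and we choose $\Psi[w]$ to make the constant zero.
\end{proof}

Let $\Psi_\bullet^T$ be the series whose coefficient at each index $\binom{\bfs}{\bfeta}$ is $\zeta_\bullet\indT{\bfs}{\bfeta}$, and let $G(y):=\prod_{k\ge1}(1+y/k)e^{-y/k}$.

\begin{prop}\label{prop:reg}
We have $\Psi_\ast^T=e^{Ty}G(y)\Psi$ and $\Psi_\sha^T=e^{Ty}\Psi$. Moreover,
\begin{equation}\label{equ:asym}
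\begin{aligned}
H_n&=e^{h_ny}G(y)\Psi+O(n^{-1/2})&&(n\to\infty),\\
L(z)&=(1-z)^{-y}\Psi+O\big((1-z)^{1/2}\big)&&(z\to1^-).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Both estimates follow from Lemma~\ref{lem:Psi}. For the first, use $e^{-h_ny}P_n=G(y)+O(1/n)$, which holds because the $k$th factor of $G$ has logarithm $O(k^{-2})$. For the second, use the binomial series $\sum_nP_nz^n=(1-z)^{-1-y}$ and
\[
\sum_{n\ge1}n^{-1/2}z^n\le\int_0^\infty t^{-1/2}e^{-(1-z)t}\,dt=O\big((1-z)^{-1/2}\big).
\]

Put $A_\ast(w):=(e^{Ty}G(y)\Psi)[w]$ and $A_\sha(w):=(e^{Ty}\Psi)[\bfq(w)]$. By \eqref{equ:asym} and the multiplicativity of $H_n$ and $L(z)$, the polynomial $A_\bullet(u\bullet v)-A_\bullet(u)A_\bullet(v)$ tends to $0$ as $T\to\infty$ along $T=h_n$ or $T=-\log(1-z)$, respectively. Hence it is zero. At admissible indices $A_\bullet$ gives the CMZVs, by Lemma~\ref{lem:Psi}. Finally $A_\bullet(y)=T$, because $G$ has no linear term and $H_n[y]=P_n[y]$ forces $\Psi[y]=0$. Thus $A_\bullet=\zeta_\bullet$.
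\end{proof}

\subsection{Generating series}
Let $\inv$ be the $\CC[T]$-linear anti-automorphism of the ring of series with $\inv(y_{s,\bar\eta})=(-1)^s\bar\eta\,y_{s,\eta}$. Definition \eqref{equ:SCV} says that $\zeta_\bullet^\Sy\binom{\bfs}{\bfeta}$ is the coefficient of $\binom{\bfs}{\bfeta}$ in $S_\bullet:=\inv(\Psi_\bullet^T)\Psi_\bullet^T$.

\begin{thm}\label{thm:limits}
We have
\begin{align*}
S_\ast&=\inv(\Psi)\,\frac{\sin\pi y}{\pi y}\,\Psi=\lim_{n\to\infty}\inv(H_n)H_n,\\
S_\sha&=\inv(\Psi)\Psi=\lim_{z\to1^-}\inv(L(z))L(z).
\end{align*}
In particular, Theorem~\ref{thm:main}{\upshape(i)} holds.
\end{thm}

\begin{proof}
Substitute the formulas of Proposition~\ref{prop:reg}. Since $\inv(y)=-y$, the exponential factors cancel in every product, and $G(-y)G(y)=\prod_k(1-y^2/k^2)=\sin(\pi y)/(\pi y)$. The error terms still tend to zero, because the main terms in \eqref{equ:asym} grow at most like powers of a logarithm.

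The middle expressions do not contain $T$. The coefficients of $\Psi=\Psi_\sha^0$ are rational combinations of CMZVs, since $y$ and the admissible words generate $(\fA_N^1,\sha)$. Those of $\sin(\pi y)/(\pi y)-1$ are rational multiples of positive powers of $\pi^2=6\zeta(2)$. The congruence follows.
\end{proof}

\subsection{Stuffle and shuffle relations}
The next theorem completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:SCV}
Parts {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{thm:main} hold for SCVs.
\end{thm}

\begin{proof}
With $k_0=k_{d+1}=0$, consider the formal sum
\begin{equation}\label{equ:bilateral}
\sum_{j=0}^d\bar\eta_1\cdots\bar\eta_j
\sum_{\substack{0>k_1>\dots>k_j\\ k_{j+1}>\dots>k_d>0}}\ \prod_{i=1}^d\frac{\eta_i^{k_i}}{k_i^{s_i}}.
\end{equation}
Change the signs of $k_1,\dots,k_j$ and compare with the definition of $\inv$. This shows that the coefficient of $\binom{\bfs}{\bfeta}$ in $\inv(H_n)H_n$ is \eqref{equ:bilateral} restricted to $|k_i|\le n$ for all $i$. Likewise, its coefficient in $\inv(L(z))L(z)$ is \eqref{equ:bilateral} with each term multiplied by $z^{k_{j+1}-k_j}$.

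The first of these is the sum in Lemma~\ref{lem:stuffle} for
\[
-1\succ-2\succ\dots\succ-n\succ n\succ\dots\succ2\succ1,\qquad
f_k(s,\eta)=\begin{cases}\eta^k/k^s&(k>0),\\ \eta^{k-1}/k^s&(k<0).\end{cases}
\]
Letting $n\to\infty$ gives (ii), by Theorem~\ref{thm:limits}.

For (iii), take $R=\CC$ and $n\ge1$. Put $\mu_n:=\bar\theta\chi$ if the labels have sum $0$ and exactly one of them is negative, namely a label $-n$ on a letter $x_\theta$. Otherwise put $\mu_n:=0$. This function is balanced: a proper subsum in (B2) is negative if it includes $-n$, and positive if it does not.

In the notation of \eqref{equ:dict}, the labellings of $x_1w$ with $\mu_n\ne0$ and with the negative label on $x_{\theta_j}$, where $0\le j\le d$, are given by
\[
0=k_0>k_1>\dots>k_j,\qquad k_{j+1}>\dots>k_d>k_{d+1}=0,\qquad k_{j+1}-k_j=n.
\]
Since $\bar\theta_j=\bar\eta_1\cdots\bar\eta_j$, comparing \eqref{equ:dict} with \eqref{equ:bilateral} gives, for every nonempty word $w\in Y_N^\ast$,
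\[
\big(\inv(L(z))L(z)\big)[\bfq(w)]=\sum_{n\ge1}Z_{\mu_n}(w)z^n.
\]
Relation (iii) is trivial if $u$ is the empty word. Otherwise apply Proposition~\ref{prop:key} to each $\mu_n$ and let $z\to1^-$, again by Theorem~\ref{thm:limits}.
\end{proof}

\begin{rem}
The same proof applies to any word $u=u'x_\eta\in Y_N^\ast$ of length $r$; compare \cite[\S5]{Tas}. The reversal of $x_1u$ now begins with $x_\eta$. Let $\rho_\eta$ replace every letter $x_a$ by $x_{a/\eta}$. This multiplies each $\mu_n$ by $\eta$, and it does the same to the function $\mu$ of Theorem~\ref{thm:FCV}, since $p\equiv-1\pmod N$. Hence both maps in (iii) satisfy
\[
Z(u\sha v)=(-1)^r\,\bar\eta\,Z\big(\rho_\eta(\overleftarrow{u'}x_1v)\big),
\]
where $\overleftarrow{u'}$ is $u'$ read backwards. For empty $v$ this is the reversal relation of \cite[Proposition 5.1]{SZ} for these two maps.
\end{rem}

\end{document}
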